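\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\allowdisplaybreaks

\begin{document}

\title{Uniting Bose-Einstein condensates in a time independent of the atom number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two independent Bose-Einstein condensates in a lossy cavity can be united in a time that does not grow with the atom number $N$. A chirped Raman pulse makes the atoms ring superradiantly and is switched off at a node of the ringing. We prove from the quantum master equation that the number of uncondensed atoms at the nodes is bounded uniformly in $N$ and falls exponentially with time. This holds for any interaction strength once the collective coupling exceeds a quarter of the cavity decay rate. The threshold is sharp. Below it, and for Markovian dark-state schemes, a time of order $\ln N$ is necessary. We also treat any number of condensates beyond the two-mode approximation, and bound the effect of imperfections.
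\end{abstract}

\maketitle

Replenishing an atom laser requires a way of adding one Bose-Einstein condensate to another although their relative phase is random. This can be done by bringing two traps together \cite{merge}, by stimulated optical pumping \cite{pump}, or by measuring the phase \cite{Molmer}. Jaksch \emph{et al.}\ \cite{Jaksch} showed that a lossy cavity can damp the phase of an internal Josephson junction without measurement or loss of atoms. Later work on reservoir engineering gave schemes whose dark state is an exact condensate \cite{dark}. The methods of Refs.~\cite{Jaksch,dark} rely on relaxation. They remove a fixed fraction of the excitations per damping time, so a time proportional to $\ln N$ passes before only a few of the $N$ atoms are left outside the condensate.

Here we show that the setup of Ref.~\cite{Jaksch} can avoid this logarithm. We use the ringing of a collective spin in a cavity, which is well known \cite{ringing} and has recently been studied numerically beyond mean-field theory \cite{Rivas}. Cooling by a timed transfer into an auxiliary system is also an established idea \cite{swap}. In our problem half of the atoms change their state, so the transfer is strongly nonlinear, and the mean-field theorems of Ref.~\cite{meanfield} control only the uncondensed \emph{fraction}. What we add is a bound on the uncondensed \emph{number} that is uniform in $N$ and in time, together with a matching obstruction.

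We measure success by the depletion $D$, defined as $N$ minus the largest eigenvalue of the one-body density matrix. Two equal independent condensates have $D=N/2$. Let $G=g\sqrt N$ be the collective coupling to the cavity and $\kappa$ its decay rate. All times are compared at fixed $G$, $\kappa$ and interaction energy per atom. We obtain three results. (i) For $G>\kappa/4$, any depletion $\varepsilon$, even $\varepsilon\ll1$, is reached in a time $O[1+\ln(1/\varepsilon)]$ independent of $N$. (ii) For $G\le\kappa/4$, and for Markovian collective reservoirs, $D=O(1)$ requires a time of order $\ln N$. (iii) With $M-1$ cavity modes, one pulse unites $M$ condensates with $D=O(1)$, the motion of the atoms being included. The precise assumptions are given with Eqs.~(\ref{main}), (\ref{lower}) and (\ref{many}).

We start from the two-mode model of Ref.~\cite{Jaksch}. The operators $b_1,b_2$ annihilate atoms in two hyperfine states with a common spatial wave function. With $n=b_1^\dagger b_1$, $S_z=n-N/2$, $S_-=b_2^\dagger b_1$ and $\hbar=1$,
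\begin{subequations}\label{model}
\begin{align}
\dot\rho={}&-i[H,\rho]+\kappa\left(c\rho c^\dagger-\tfrac12\{c^\dagger c,\rho\}\right),\\
H={}&US_z^2+\Delta S_z+\Omega S_x+\nu c^\dagger c\nonumber\\
&+i\left(gc^\dagger S_--g^*S_+c\right).
\end{align}
\end{subequations}
Here $c$ is the cavity mode, which is initially empty, $\Omega$ is the Josephson coupling, and $\Delta,\nu$ are detunings. The coupling $g$ is proportional to the amplitude of a Raman laser. We write $\Lambda=|U|N$ for the interaction strength.

Our protocol has $\Omega=\nu=0$ and a constant $g>0$ until the laser is turned off. If a fraction $f$ of the atoms starts in state $|1\rangle$, we chirp the detuning as
\begin{equation}
\Delta(t)=U[1+N\cos\theta(t)],\label{chirp}
\end{equation}
where $\theta$ describes a damped pendulum,
\begin{equation}
\ddot\theta+\tfrac\kappa2\dot\theta+G^2\sin\theta=0,\label{pend}
\end{equation}
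released from rest at the angle $\theta(0)\in(0,\pi)$ with $\sin^2[\theta(0)/2]=f$. We abbreviate
\[
\alpha=\sin\tfrac\theta2,\quad\zeta=\tfrac12\sin\theta,\quad
\beta=-\frac{\dot\theta}{2G},\quad k=\alpha^2+\beta^2,
\]
so that
\begin{equation}
\dot\zeta=-G\beta\cos\theta,\quad
\dot\beta=G\zeta-\tfrac\kappa2\beta,\quad
\dot k=-\kappa\beta^2.\label{cl}
\end{equation}

The mechanism is visible semiclassically. The chirp cancels the collisional shift, and the mean-field solution is $n=N\alpha^2$, $S_-=N\zeta e^{i\Phi}$, $c=\sqrt N\beta e^{i\Phi}$. The random phase $\Phi$ does not affect the populations. At a zero of $\theta$, which we call a node, all atoms are in $|2\rangle$ and $\Phi$ has been passed to the light. Turning off the laser then freezes $n$.

We need two properties of the pendulum for $G>\kappa/4>0$. It starts below the separatrix, so $0<k\le f$ and $k$ decays exponentially. The quantity $\tilde k=k-\kappa\alpha\beta/2G$ lies between $(1-\kappa/4G)k$ and $(1+\kappa/4G)k$, and obeys
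\[
\dot{\tilde k}=-\tfrac\kappa2\tilde k+\tfrac\kappa2\left(1-\cos\tfrac\theta2\right)(\alpha^2-\beta^2)
=-\left[\tfrac\kappa2+O(k)\right]\tilde k .
\]
Since $k$ is integrable, the first property follows:
\begin{equation}
r(t)=k(t)e^{\kappa t/2}\label{r}
\end{equation}
stays between two positive constants. For the second, write $\alpha+i\beta=\sqrt k\,e^{i\chi}$. The rate $\dot\chi=G\cos(\theta/2)-(\kappa/4)\sin2\chi$ eventually stays between two positive constants. Hence there are infinitely many nodes $t_1<t_2<\dots$, with bounded spacing. They do not depend on $N$.

We now state result (i) for the full quantum dynamics. Let $G>\kappa/4>0$ and $0<f\le1/2$, with $\Lambda$ arbitrary. Let the initial state be diagonal in $n$, as it is for independent condensates, with $n\le3N/4$ and $\langle(n-fN)^2\rangle=\delta^2$. Then for every $N$ and every node
\begin{subequations}\label{main}
\begin{gather}
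D(t_j)\le\langle n\rangle_{t_j}\le C\left(1+\frac{\delta^2}{N}\right)e^{-\gamma t_j},\\
\gamma=\frac{2\kappa G^2}{3[16G^2+(\kappa+4\Lambda)^2]} .
\end{gather}
\end{subequations}
Here and below $C$ denotes constants independent of $N$, of time and of the initial state.

The bound covers number states ($\delta=0$) and Poissonian condensates with a given total number ($\delta^2\le N/4$). In the latter case the tail $n>3N/4$ adds at most $Ne^{-N/8}$, by linearity and Hoeffding's inequality. Apart from this term, a node at $t_j=\gamma^{-1}\ln(1/\varepsilon)+O(1)$ gives $\langle n\rangle\le\varepsilon$. With probability at least $1-\varepsilon$, \emph{all} $N$ atoms then occupy one mode.

To prove Eq.~(\ref{main}) we introduce
\[
s=S_-/\sqrt N,\qquad\xi=n-N\alpha^2,\qquad K=n+c^\dagger c .
\]
Up to a c-number, $H=U\xi(\xi+1)+iG(c^\dagger s-s^\dagger c)$. The state commutes with $K$ at all times, and $K$ never increases. We use the norm $\|A\|^2={\rm tr}(\rho A^\dagger A)$, also for unnormalized $\rho$. Let $\mathcal L$ be the Heisenberg generator, including any explicit time derivative. It satisfies
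\begin{equation}
\mathcal L(A^\dagger B)=(\mathcal LA)^\dagger B+A^\dagger\mathcal LB+\kappa[c,A]^\dagger[c,B].\label{ito}
\end{equation}
From $[s,s^\dagger]=1-2n/N$ and $s\xi=(\xi+1)s$ we find
\begin{subequations}\label{heis}
\begin{align}
\mathcal Lc&=Gs-\tfrac\kappa2c,\qquad\mathcal LK=-\kappa c^\dagger c,\\
\mathcal Ls&=-G(1-2n/N)c-2iUs\xi\nonumber\\
&=-Gc\cos\theta+R,
\end{align}
\end{subequations}
where $R=2(Gc/N-iUs)\xi$. The proof has three steps.

The first step is a crude decay law, valid for any $G>0$ and any state with $K\le3N/4$. We add a cross term to $K$, as in the method of hypocoercivity \cite{Villani}. Put $Y=c^\dagger s+s^\dagger c$ and $W=K-\lambda Y$, with $\lambda=6\gamma/G\le1/2$. Since $n/4\le s^\dagger s\le n$, we have $\langle K\rangle/2\le\langle W\rangle\le3\langle K\rangle/2$. Equations (\ref{ito}) and (\ref{heis}) give
\begin{align*}
\mathcal LY={}&2Gs^\dagger s-2G(1-2n/N)c^\dagger c-\tfrac\kappa2Y\\
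&-2iU(c^\dagger s\xi-\xi s^\dagger c).
\end{align*}
Using $\|s\xi\|=\|(\xi+1)s\|\le N\|s\|$,
\begin{align*}
\frac{d\langle W\rangle}{dt}\le{}&-(\kappa-2\lambda G)\|c\|^2-2\lambda G\|s\|^2\\
&+\lambda(\kappa+4\Lambda)\|c\|\,\|s\|\\
\le{}&-\lambda G(\|c\|^2+\|s\|^2)\le-\gamma\langle W\rangle .
\end{align*}
The second inequality holds because $\kappa=\lambda[4G+(\kappa+4\Lambda)^2/4G]$. Therefore, for $t\ge t'$,
\begin{equation}
\langle K\rangle_t\le3\langle K\rangle_{t'}\,e^{-\gamma(t-t')}.\label{crude}
\end{equation}
By itself this unites the condensates in a time $O(\ln N)$.

The second step controls the fluctuations about the pendulum. We cannot expand about a single trajectory, because $\Phi$ is undefined. Instead we use two operators that vanish on the mean-field solution for every $\Phi$,
\[
X=\beta s-\zeta c,\qquad Z=K-Nk .
\]
By Eqs.~(\ref{cl}) and (\ref{heis}) they obey exactly
\begin{equation}
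\mathcal LX=-\tfrac\kappa2X+\beta R,\qquad\mathcal LZ=-\kappa(Z-\xi),\label{XZ}
\end{equation}
with $[c,X]=0$ and $[c,Z]=c$. We define
\[
x^2=\|Z\|^2/N,\quad y^2=\|X\|^2/k,\quad\mu^2=\langle K\rangle/N .
\]
Suppose that $\rho$ is supported on $K\le\ell N$, where $k\le\ell\le3/4$.

To close Eqs.~(\ref{XZ}) we express $\xi$ through $X$ and $Z$. Insert $s^\dagger s=n-n(n-1)/N$ and $c^\dagger c=K-n$ into the identity $\beta^2s^\dagger s-\zeta^2c^\dagger c=\beta s^\dagger X+\zeta X^\dagger c$. This yields
\begin{subequations}\label{ident}
\begin{align}
\Pi\xi&=\zeta^2Z+T,\\
\Pi&=k(1-\alpha^2)-\beta^2n/N,\\
T&=\beta s^\dagger X+\zeta X^\dagger c-\beta^2n/N .
\end{align}
\end{subequations}
On the support of $\rho$ we have $\Pi\ge k(1-\ell)+\alpha^2(\ell-k)\ge k/4$, and hence
\[
0\le\frac{\zeta^2}{\Pi}-\frac{\alpha^2}{k}=\frac{\alpha^2\beta^2n}{k\Pi N}\le\ell .
\]
The operator $X$ lowers $K$ by one, so $\|s^\dagger X\|^2\le\ell N\|X\|^2$. Moreover $[X,X^\dagger]\le k$ and $[c,X]=0$, so
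\[
\|X^\dagger c\|^2\le\ell N\|X\|^2+k\langle K\rangle .
\]
With $\|n\|/N\le\mu$ and $|\beta|,|\zeta|\le\sqrt k$, these bounds give $\|T\|\le2k\sqrt N(\sqrt\ell\,y+\mu)$. Equation (\ref{ident}) thus implies
\begin{equation}
\Big\|\xi-\frac{\alpha^2}{k}Z\Big\|\le8\sqrt N\,\eta,\qquad\eta=\sqrt\ell\,(x+y)+\mu .\label{xi}
\end{equation}
In particular $\|\xi\|\le\sqrt N(x+8\eta)$ and $\|R\|\le2(G+\Lambda)\sqrt\ell\,(x+8\eta)$. Equations (\ref{ito}), (\ref{XZ}) and (\ref{xi}) now give
\begin{align*}
\frac{d(x^2)}{dt}&\le-2\kappa\frac{\beta^2}{k}x^2+16\kappa x\eta+\kappa\mu^2,\\
\frac{d(y^2)}{dt}&\le-\kappa\frac{\alpha^2}{k}y^2+4(G+\Lambda)\sqrt\ell\,y(x+8\eta).
\end{align*}

The damping rates in these inequalities oscillate. We remove the oscillation with the weight (\ref{r}), for which $\dot r/r=\kappa/2-\kappa\beta^2/k$. In
\[
F=x^2/r^2+ry^2
\]
the two terms are damped at the constant rates $\kappa$ and $\kappa/2$. All remaining terms are bounded by $C(\sqrt\ell F+\mu\sqrt F+\mu^2)$. Hence there is a constant $C_1$, independent of $\ell$, such that
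\begin{equation}
\dot F\le-\left(\kappa/4-C_1\sqrt\ell\right)F+C_1\mu^2.\label{F}
\end{equation}
At a node $\xi=n$ and $y=\|s\|$, so that
\begin{equation}
\langle n\rangle\le\|s\|^2+\|\xi\|^2/N\le C(F+\mu^2).\label{node}
\end{equation}

The third step combines these estimates. Fix $\ell_*\le3/4$ with $C_1\sqrt{\ell_*}\le\kappa/8$, and a time $t_*$ with $k(t_*)\le\ell_*/2$. Neither depends on $N$. The empty cavity gives $y(0)=0$, so $F(0)=\delta^2/f^2N$. Equation (\ref{F}) with $\ell=3/4$ and $\mu\le1$ then shows that $F\le C(1+\delta^2/N)$ up to $t_*$. By Eq.~(\ref{node}) this proves Eq.~(\ref{main}) for $t_j\le t_*$.

At $t_*$ we split $\rho$ into the parts $\rho_<$ with $K\le\ell_*N$ and $\rho_>$ with $K>\ell_*N$, and evolve them separately. Chebyshev's inequality gives ${\rm tr}\rho_>\le4x(t_*)^2/\ell_*^2N$. By Eq.~(\ref{crude}), $\rho_>$ contributes at most $Cx(t_*)^2e^{-\gamma t}$ to $\langle n\rangle$. For $\rho_<$, the value of $F$ at $t_*$ is no larger than for $\rho$, and Eqs.~(\ref{F}) and (\ref{crude}) give
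\[
\dot F\le-\kappa F/8+3C_1e^{-\gamma t}.
\]
Since $\gamma\le\kappa/24$, it follows that $F\le C(1+\delta^2/N)e^{-\gamma t}$. Equation (\ref{node}) completes the proof of Eq.~(\ref{main}).

We have not optimized $C$ or $\gamma$. The size of the residual can be estimated by linearizing about the pendulum for $\kappa=U=0$ and a number state; this estimate is not used in any proof. One vacuum quadrature of the cavity shifts the arrival time and is passed to the atoms with gain $(1-f)^{-1/2}$. The other sets the conserved energy and is passed with gain $(1-f)^{1/2}$. The result is a squeezed vacuum with $D(t_1)\approx f^2/[4(1-f)]$. For equal condensates this is one eighth of an atom, at the quarter period $t_1\approx1.85/G$.

We turn to result (ii), which shows that the threshold cannot be lowered. Let the condensates be independent and equally large, so that $\langle\mathbf S\rangle=0$ initially. We allow \emph{any} time dependence of $\Delta$, $\Omega$, $\nu$ and $g$ in Eq.~(\ref{model}), subject to $|g|\le G/\sqrt N$. If $4G\le\kappa-\Lambda$, then
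\begin{subequations}\label{lower}
\begin{gather}
D(t)\ge(1+N/4)e^{-\Gamma t}-1,\label{lowera}\\
\Gamma=\frac{\kappa+\Lambda}{2}-\sqrt{\frac{(\kappa-\Lambda)^2}{4}-4G^2}.
\end{gather}
\end{subequations}
If $\Omega\equiv0$, one may set $\Lambda=0$ in both the condition and $\Gamma$, whatever the value of $U$.

To see this, let $\mathbf m=\langle\mathbf S\rangle$, so that $D=N/2-|\mathbf m|$, and write $\delta A=A-\langle A\rangle$. The total spin variance is $\Sigma=\frac N2(\frac N2+1)-|\mathbf m|^2$. We define
\[
Q^2=\frac\Sigma N+\frac12=1+\frac{D(N-D)}{N},\qquad P=\|\delta c\| .
\]
For a complex vector $\mathbf u$ let $|\mathbf u|_*=\max_\phi|{\rm Re}(e^{i\phi}\mathbf u)|$. Up to a phase, $\mathbf u=\mathbf u_1+i\mathbf u_2$ with real orthogonal vectors and $|\mathbf u_2|\le|\mathbf u_1|=|\mathbf u|_*$. Therefore
\begin{align}
\|\mathbf u\cdot\delta\mathbf S\|^2&=\sum_{i=1,2}\|\mathbf u_i\cdot\delta\mathbf S\|^2-(\mathbf u_1\times\mathbf u_2)\cdot\mathbf m\nonumber\\
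&\le|\mathbf u|_*^2NQ^2.\label{var}
\end{align}

With $J=\mathbf m\cdot\mathbf S$, and $\mathbf m$ held fixed under $\mathcal L$, we have $N\,d(Q^2)/dt=-2\langle\mathcal LJ\rangle$. The commutator of $J$ with any spin component has zero mean. Thus $\Delta$, $\Omega$ and the mean cavity field do not contribute. By Eq.~(\ref{var}), the fluctuating field contributes at most
\[
2|g|P\,\|[S_-,J]\|\le GNPQ
\]
to $|\langle\mathcal LJ\rangle|$. The interaction contributes $U\langle\{\delta S_z,\mathbf w\cdot\delta\mathbf S\}\rangle$ with $\mathbf w=\mathbf m\times\mathbf e_z$. As $\mathbf w\perp\mathbf e_z$, this is at most $|U||\mathbf w|\Sigma\le\Lambda NQ^2/2$ in modulus. It vanishes for $\Omega\equiv0$, because $\mathbf m$ then stays along $\mathbf e_z$. Applying Eqs.~(\ref{ito}) and (\ref{var}) to $\delta c$ as well, we arrive at
\begin{subequations}\label{PQ}
\begin{align}
d(Q^2)/dt&\ge-2GPQ-\Lambda Q^2,\\
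d(P^2)/dt&\le2GPQ-\kappa P^2 .
\end{align}
\end{subequations}
The ratio $z=P/Q$ starts at zero and satisfies
\[
d(z^2)/dt\le2z\left[G-\tfrac12(\kappa-\Lambda)z+Gz^2\right].
\]
For $4G\le\kappa-\Lambda$ the bracket has a smallest positive root $z_*$, which $z$ cannot cross. Hence $Q^2$ decays no faster than at the rate $2Gz_*+\Lambda=\Gamma$. Since $Q^2(0)=1+N/4$ and $Q^2\le1+D$, Eq.~(\ref{lower}) follows.

The same argument applies to any Markovian reservoir with jump operators $L_a=\mathbf u_a(t)\cdot\mathbf S/\sqrt N$ and collective rate $\sum_a|\mathbf u_a|_*^2\le\Gamma_0$. This class contains the two-mode dark-state schemes of Ref.~\cite{dark}. The reservoir adds $\sum_a{\rm Re}\langle\delta L_a^\dagger[J,L_a]\rangle$ to $\langle\mathcal LJ\rangle$, which is at most $\Gamma_0NQ^2/2$ by Eq.~(\ref{var}). Thus Eq.~(\ref{lowera}) holds with $\Gamma=\Gamma_0+\Lambda$.

Equations (\ref{main}), (\ref{crude}) and (\ref{lower}) determine the order of the shortest time to reach $D\le1$ whenever $\Omega\equiv0$ or $U=0$. It is bounded in $N$ for $G>\kappa/4$, and of order $\ln N$ for $G\le\kappa/4$. The example of Ref.~\cite{Jaksch} has $N=6000$, $G=3.87\omega$, $\kappa=40\omega$ and $\Lambda=0.213\omega$, with $\omega$ the trap frequency. There $\Gamma\approx1.8\omega$, and no choice of pulses reaches $D\le1$ before $t\approx3.7/\omega$. With the same $G$ in a cavity with $\kappa\ll G$, the first node occurs at $t_1\approx0.48/\omega$.

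So far the spatial wave function was frozen. Because the pulse has a fixed duration, this assumption can be dropped, which leads to result (iii). Consider atoms with internal states $|0\rangle,\dots,|M-1\rangle$ and
\begin{align}
H={}&\sum_j\left[h_j+V_j(t)\right]+\frac1{N-1}\sum_{i<j}w_{ij}\nonumber\\
&+\frac{iG}{\sqrt N}\sum_{a=1}^{M-1}\left(c_a^\dagger S_a-S_a^\dagger c_a\right).
\end{align}
Here $h$ is the kinetic plus trap energy, and $S_a=\sum_j(|0\rangle\langle a|)_j$. Atoms in states $a,b$ interact through a bounded, real, even potential $w_{ab}=w_{ba}$. Each mode $c_a$ starts empty and decays at a rate $\kappa<4G$. The initial state is $\psi^{\otimes N}$ with
\[
\psi=\varphi(\mathbf x,0)\sum_a\sqrt{f_a}\,e^{i\Phi_a}|a\rangle,\qquad0<f_0<1,
\]
averaged over the phases. This describes $M$ independent Poissonian condensates with total number $N$.

Take the pendulum (\ref{pend}) with $f=1-f_0$. Set $\Phi_0=0$, $\chi_0=\cos(\theta/2)$, and for $a\ge1$
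\[
(\chi_a,\beta_a)=\sqrt{f_a/f}\;e^{i\Phi_a}(\alpha,\beta).
\]
Let $W_a=\sum_b|\chi_b|^2\,w_{ab}*|\varphi|^2$ be the mean-field potentials, and let $\varphi$ solve $i\dot\varphi=(h+W_0)\varphi$. In place of the chirp we apply the potential $V=W_0-W_a$ to state $|a\rangle$. It is independent of the phases, and it vanishes if all $w_{ab}$ are equal. If it is applied with an error of at most $v$ at each point, then
\begin{equation}
D(t_1)\le C\left(1+Nv^2/G^2\right).\label{many}
\end{equation}

The proof uses Pickl's counting method \cite{Pickl}. Fix the phases. Substitution shows that $\psi(t)=\varphi\sum_a\chi_a|a\rangle$ and $c_a=\sqrt N\beta_a$ solve the mean-field equations for $v=0$. Put $p=|\psi\rangle\langle\psi|$, $q=1-p$, $\mathcal N=\sum_jq_j$, $d_a=c_a-\sqrt N\beta_a$, and
\[
E=\langle\mathcal N\rangle+\sum_a\|d_a\|^2 .
\]
Only the difference between $H$ and the mean-field Hamiltonian changes $\langle\mathcal N\rangle$. We bound its three parts in turn.

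For a one-body operator $A$ of norm at most one, $\sum_j(pAq)_j$ and $\sum_j(qAq)_j$ have $\|\cdot\|^2\le N\langle\mathcal N\rangle$, while $\sum_j(qAp)_j$ has $\|\cdot\|^2\le N(\langle\mathcal N\rangle+1)$. Hence $[S_a,\mathcal N]$ and $S_a-N\chi_0^*\chi_a$ both have norm at most $4\sqrt{N(E+1)}$. The first operator multiplies $Gd_a^\dagger/\sqrt N$ in $\mathcal L\mathcal N$. The second drives the field,
\[
\mathcal Ld_a=G(S_a-N\chi_0^*\chi_a)/\sqrt N-\kappa d_a/2 .
\]
The cavity therefore adds at most $C(E+1)$ to $\dot E$. The error in $V$ adds at most $2v\sqrt{NE}$.

The interaction adds at most $2N|\langle p_1(w_{12}-W^{(1)})q_1\rangle|$, where $W^{(1)}$ is the mean field acting on atom 1. Insert $p_2+q_2$ on both sides. The term with $p_2$ on both sides vanishes by the definition of the mean field. The two terms with $q_2$ on the left are each bounded by $2\|w\|_\infty\langle q_1\rangle$. In the last term, $\langle p_1p_2w_{12}q_1q_2\rangle$, we average the second index over the $N-1$ equivalent atoms. The Schwarz inequality then bounds it by $\|w\|_\infty[\langle q_1\rangle+1/(N-1)]$. Since $N\langle q_1\rangle=\langle\mathcal N\rangle$, altogether
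\[
\dot E\le C(E+1)+Nv^2/G,\qquad E(0)=0 .
\]
At the node, $\psi(t_1)=\varphi(t_1)|0\rangle$ for all values of the phases. Gronwall's lemma and the average over phases give Eq.~(\ref{many}).

This estimate also covers other imperfections. An initial depletion, or an error in the fractions $f_a$, enters through $E(0)$. Switching off at a time $t$ away from the node gives $D\le2E+2N\alpha(t)^2$. Relative errors of order $N^{-1/2}$ thus preserve $D=O(1)$, and larger errors leave an uncondensed fraction quadratic in the error. A subsequent Raman pulse of fixed duration is a one-body term, so the same bound applies if $V$ follows the new populations. The united condensate can therefore be put into the phase-locked superposition of Ref.~\cite{Jaksch}, still with $D=O(1)$.

The gain in time has a cost. The atom numbers must be known at the shot-noise level, which relaxation methods do not require. The cavity briefly holds of order $N$ photons, so the elimination of the optically excited level behind Eq.~(\ref{model}) needs a correspondingly large detuning. As in Ref.~\cite{Jaksch}, spontaneous emission from that level is neglected. Finally, Eq.~(\ref{many}) is proved for bounded potentials in the mean-field scaling, not for contact interactions.

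In summary, stopping the superradiant ringing at a node unites two condensates, without measurement or loss of atoms, in a time independent of their size. The residual depletion can be made much smaller than one atom. The condition $g\sqrt N>\kappa/4$ separates this regime from one in which a logarithmic time is unavoidable.

\end{document}
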